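\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\A{\mathrm{A}}
\def\SS{\mathrm{S}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PGL{\mathrm{PGL}}
\def\PSL{\mathrm{PSL}}
\def\SU{\mathrm{SU}}
\def\Sp{\mathrm{Sp}}
\def\Hom{\mathrm{Hom}}
\def\Sym{\mathrm{Sym}}
\def\lct{\mathrm{lct}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title[Weakly-exceptional quotient singularities]{Weakly-exceptional
quotient singularities in prime dimensions and in dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
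We prove that a quotient singularity of prime dimension $p$ is
weakly-exceptional if and only if the group is irreducible and has no
semi-invariants of degree less than $p$, provided that $p$ is not of the form
$(q^r-1)/(q-1)$ with $q,r\ge 5$. For the excluded primes, the smallest of which
is $2801$, we prove the same outside one family of monomial groups. We also
obtain a criterion in dimension six, by showing that the condition on Bordiga
threefolds in the theorem of Cheltsov and Shramov is redundant.
\end{abstract}

\maketitle

\section{Introduction}

A Kawamata log terminal singularity is called \emph{weakly-exceptional} if it
has exactly one plt blow up (see \cite{Pr00}). Among Du Val singularities, this
property picks out the types $\mathbb{D}$ and $\mathbb{E}$. For a quotient
singularity it is a property of a representation of a finite group, and one
would like to read it off from the invariants of that group.

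Let $G\subset\GL_n(\C)$ be a finite group, where $n\ge2$. Put $V=\C^n$, and let
$\bar G$ be the image of $G$ in $\PGL_n(\C)$. We call $G$ \emph{transitive} if
$V$ is irreducible. A \emph{semi-invariant} is a non-constant form that spans a
$G$-invariant line. Let $\lct(\P^{n-1},\bar G)$ be the infimum of the log
canonical thresholds of effective $\bar G$-invariant $\Q$-divisors of
degree~$n$.

\begin{theorem}[{\cite[Theorem~3.16]{CS11}}]\label{thm:lct}
If $G$ contains no reflections, then $\C^n/G$ is weakly-exceptional if and only
if $\lct(\P^{n-1},\bar G)\ge1$.
\end{theorem}

\begin{remark}\label{rem:obstruction}
Suppose that $G$ preserves a non-zero space of forms of degree $d$ whose zero
locus has a component of codimension $c$. Averaging the divisor of one of these
forms over $G$, we get $\lct(\P^{n-1},\bar G)\le cd/n$. So the threshold is
less than $1$ if $G$ is not transitive, or has a semi-invariant of degree less
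than $n$. The same is true if $G$ preserves a decomposition
$V=\C^a\otimes\C^b$ with $2\le a\le b$, because the maximal minors give $d=a$
and $c=b-a+1$.
\end{remark}

In three small dimensions the first two obstructions are the only ones.

\begin{theorem}[{\cite[Theorem~3.23]{CS11}, \cite[\S1 and
Theorem~1.16]{CS14}}]\label{thm:known}
Let $n\in\{2,3,5\}$, and suppose that $G$ contains no reflections. Then
$\C^n/G$ is weakly-exceptional if and only if $G$ is transitive and has no
semi-invariants of degree less than $n$.
\end{theorem}

For an arbitrary prime $p$, Cheltsov and Shramov showed that the Heisenberg
group of order $p^3$ gives a weakly-exceptional singularity
\cite[Theorem~1.15]{CS14}. Sakovics \cite{Sa14} extended their argument to
obtain the criterion of Theorem~\ref{thm:known} for monomial groups of the form
$D\rtimes\Z_p$ with $D$ abelian. He deduced that only finitely many transitive
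subgroups of $\SL_p(\C)$ give singularities that are not weakly-exceptional. To
our knowledge, no criterion covering all groups was known in any dimension
greater than five. Our main result is

\begin{theorem}\label{thm:main}
Let $p$ be a prime, and let $G\subset\GL_p(\C)$ be a finite group without
reflections. Suppose that $p$ is not of the form $(q^r-1)/(q-1)$ with $q\ge5$ a
prime power and $r\ge5$. Then $\C^p/G$ is weakly-exceptional if and only if $G$
is transitive and has no semi-invariants of degree less than $p$.

For the remaining primes the same holds, unless $G$ is monomial and permutes
the coordinates through a group whose socle is $\SL_r(q)$ acting on
$\P^{r-1}(\F_q)$, with $q,r\ge5$.
\end{theorem}

There are $O(x^{1/4})$ excluded primes up to $x$. Those below $10^5$ are
$2801$, $19531$, $30941$ and $88741$. We know no counterexample in the excluded
family of groups, but we have not been able to settle it. The proof of
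Theorem~\ref{thm:main} uses the classification of finite simple groups.

For primitive groups there are no exceptions, and the answer is explicit. Let
$\mathcal H_n\subset\GL_n(\C)$ be the Heisenberg group, generated by the cyclic
permutation of the coordinates and by
$\mathrm{diag}(1,\zeta,\ldots,\zeta^{n-1})$, where $\zeta=e^{2\pi i/n}$.

\begin{theorem}[{cf. \cite[Theorem~1.19]{CS14} for $p=5$}]
\label{thm:primitive}
Let $p\ge7$ be a prime, and let $G\subset\GL_p(\C)$ be a finite primitive group
without reflections. Then $\C^p/G$ is weakly-exceptional if and only if
$\bar G$ contains a conjugate of $\bar{\mathcal H}_p$. If it does not, then $G$
has a semi-invariant of degree less than $p$.
\end{theorem}

Nilpotent groups can be treated in every dimension.

\begin{theorem}\label{thm:nilpotent}
Let $G\subset\GL_n(\C)$ be a finite nilpotent group without reflections. Then
$\C^n/G$ is weakly-exceptional if and only if $n$ is a prime power, and $G$ is
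transitive and has no semi-invariants of degree less than $n$.
\end{theorem}

For $n\ge3$ the group $\mathcal H_n$ is nilpotent, transitive and has no
reflections. The degrees of its semi-invariants are divisible by $n$, since the
scalar $\zeta$ is a commutator. This gives

\begin{corollary}
For $n\ge3$, the singularity $\C^n/\mathcal H_n$ is weakly-exceptional if and
only if $n$ is a prime power. In particular, the criterion of
Theorem~\ref{thm:main} fails in every dimension that is not a prime power.
\end{corollary}

The first such dimension is six. There the following sufficient condition was
known.

\begin{theorem}[{\cite[Theorem~1.17]{CS14}}]\label{thm:CS6}
Let $G\subset\GL_6(\C)$ be a finite group without reflections. Then $\C^6/G$ is
weakly-exceptional provided that
\begin{enumerate}
\item $G$ is transitive;
\item $G$ has no semi-invariants of degree at most $5$;
\item $\bar G$ preserves no Segre threefold $\P^1\times\P^2\subset\P^5$;
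\item $\bar G$ preserves no irreducible complete intersection of two quadrics;
\item $\bar G$ preserves no projectively normal Fano type threefold in $\P^5$
of degree $6$ and sectional genus $3$ whose ideal $I$ has $I_2=0$ and
$\dim I_3=4$.
\end{enumerate}
\end{theorem}

Smooth threefolds as in (5) are Bordiga scrolls. It was left open in
\cite[Remark~1.18]{CS14} whether (5) is necessary, and whether it follows from
the other conditions. We show that it does.

\begin{theorem}\label{thm:six}
Conditions (1), (2) and (3) imply (5). Consequently, $\C^6/G$ is
weakly-exceptional if and only if (1)--(4) hold.
\end{theorem}

The paper is organized as follows. Section~\ref{sec:congruence} establishes a
congruence for Hilbert series and proves Theorem~\ref{thm:nilpotent}.
Section~\ref{sec:primitive} proves Theorem~\ref{thm:primitive}, and
Section~\ref{sec:monomial} completes the proof of Theorem~\ref{thm:main}.
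Section~\ref{sec:six} proves Theorem~\ref{thm:six}.

\section{A congruence for the Hilbert series}\label{sec:congruence}

Put $R=\C[x_0,\ldots,x_{n-1}]$. Suppose that $G$ is transitive and has no
reflections, and that $\C^n/G$ is not weakly-exceptional. By
\cite[Theorem~1.12]{CS14}, there is a $\bar G$-invariant irreducible
projectively normal subvariety $Z\subsetneq\P^{n-1}$ of Fano type. It is not a
point, because $G$ is transitive. Let $c$ be its codimension, let $I\subset R$
be its ideal, and let $d$ be the least degree with $I_d\ne0$. Put
$$
F(t)=(1-t)^n\sum_{m\ge0}\dim(R/I)_m\,t^m .
$$

\begin{lemma}\label{lem:CM}
The ring $R/I$ is Cohen--Macaulay. The polynomial $F$ has degree at most $n-1$
and is divisible by $(1-t)^c$. Moreover, $d+c\le n$ and
$\dim I_d\le\binom{d+c-1}{c-1}$.
\end{lemma}

\begin{proof}
By the Kawamata--Viehweg theorem, $H^i(\mathcal O_Z(m))=0$ if $i>0$ and
$m\ge0$, and also if $i<\dim Z$ and $m<0$. As $Z$ is projectively normal, $R/I$
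is Cohen--Macaulay, and its top local cohomology vanishes in non-negative
degrees. The latter says that $\deg F<n$.

Reduce modulo $n-c$ general linear forms. We get an Artinian quotient of a
polynomial ring in $c$ variables, with Hilbert series $F(t)/(1-t)^c$. Its ideal
starts in degree $d$, where it has dimension $\dim I_d$. This gives the bound
on $\dim I_d$, and also $d-1\le\deg F-c$.
\end{proof}

The next lemma refines the divisibility argument in the proof of
\cite[Theorem~3.4]{CS14}, which is also used in \cite{Sa14}.

\begin{lemma}\label{lem:congruence}
Suppose that $n$ is a power of a prime $p$, and put
$$
M=\{m\mid 0<m<n\text{ and }p\nmid\dim I_m\}.
$$
Then $M\ne\varnothing$. If $n=p$, then $|M|\ge c$.
\end{lemma}

\begin{proof}
We have $F(t)=1-(1-t)^n\sum\dim I_m\,t^m$, and $(1-t)^n\equiv1-t^n$ modulo $p$.
Since $\deg F<n$, it follows that
$$
F(t)\equiv1-\sum_{m\in M}\dim I_m\,t^m \pmod p .
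$$
As $F(1)=0$, the set $M$ is not empty. Write $F=\sum F_mt^m$. Divisibility by
$(1-t)^c$ gives $\sum F_mm^u=0$ for $0\le u<c$. If $n=p$, the exponents $m$ are
distinct modulo $p$. Vandermonde's determinant then shows that at least $c+1$
coefficients $F_m$ are non-zero modulo $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nilpotent}]
An irreducible representation of $G$ is a tensor product of irreducible
representations of its Sylow subgroups. So the conditions are necessary by
Remark~\ref{rem:obstruction}. Conversely, suppose that they hold with $n$ a
power of $p$. The Sylow subgroups for the other primes act by scalars. Hence
every irreducible constituent of $R_m$ has dimension a power of $p$, and this
dimension is not $1$ for $0<m<n$. If $\C^n/G$ were not weakly-exceptional, we
would get $M=\varnothing$, contrary to Lemma~\ref{lem:congruence}.
\end{proof}

\section{Primitive groups}\label{sec:primitive}

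Here we prove Theorem~\ref{thm:primitive}. Let $p\ge7$, and let
$G\subset\GL_p(\C)$ be primitive. If $\bar G\supset\bar{\mathcal H}_p$, then
$\lct(\P^{p-1},\bar G)\ge\lct(\P^{p-1},\bar{\mathcal H}_p)\ge1$. So we assume
that $\bar G$ contains no conjugate of $\bar{\mathcal H}_p$, and look for a
semi-invariant of degree less than $p$.

Take a minimal normal subgroup of $\bar G$. Its preimage in $G$ is irreducible,
by Clifford's theorem and primitivity. It is not abelian, because an
irreducible abelian subgroup of $\PGL_p(\C)$ is conjugate to
$\bar{\mathcal H}_p$. Since $V$ is not a tensor product, it is simple. The
derived subgroup $S$ of its preimage is therefore an irreducible quasi-simple
normal subgroup of $G$.

By \cite[Theorem~1.1]{MZ01} and \cite{BBOO01} (cf. \cite{DZ98}), the group $S$
is simple, and one of the following holds:
\begin{itemize}
\item[(a)] $S=\A_{p+1}$; or $p=7$ and $S=\Sp_6(2)$; or $p=11$ and
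$S\in\{M_{11},M_{12}\}$; or $p=23$ and $S\in\{M_{24},Co_2,Co_3\}$;
\item[(b)] $S=\PSL_2(q)$ and $p\in\{q,\ q\pm1,\ (q\pm1)/2\}$;
\item[(c)] $S=\SL_r(q)$ and $p=(q^r-1)/(q-1)$, where $r$ is an odd prime,
$q>2$ and $\gcd(r,q-1)=1$;
\item[(d)] $S=\SU_r(q)$ and $p=(q^r+1)/(q+1)$, where $r$ is an odd prime and
$\gcd(r,q+1)=1$;
\item[(e)] $S=\mathrm{PSp}_{2r}(q)$ with $r\ge2$ and $q$ odd, and either
$p=(q^r+1)/2$, or $q=3$ and $p=(3^r-1)/2$.
\end{itemize}
In cases (c), (d) and (e), every irreducible representation of the indicated
degree is a Weil representation \cite{TZ96}.

In all cases $\mathrm{Out}(S)$ is abelian and has a cyclic subgroup of index at
most $2$. Since $\bar G/\bar S\subset\mathrm{Out}(S)$, the commutators in $G/S$
are represented by scalars of order at most $2$. These scalars have determinant
$1$ and $p$ is odd, so $G/S$ is abelian. Thus \emph{it is enough to find an
invariant of $S$ of positive degree less than $p$}.

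If the character of $V$ is real, then there is an invariant quadratic form,
because $p$ is odd. This settles case (a) (see \cite{Atlas}), and case (b)
except when $p=(q-1)/2$. In case (c), the representation is induced from a
character of order dividing $q-1$ of the stabilizer of a point of
$\P^{r-1}(\F_q)$. So $\sum x_i^{q-1}$ is invariant in suitable coordinates.

For the other Weil representations we use an invariant Hermitian product.

\begin{lemma}\label{lem:positive}
Let a finite group $\Gamma$ act unitarily on $V$, and let $0\ne v\in V$.
\begin{itemize}
\item[(i)] If $\langle gv,v\rangle^m\ge0$ for all $g\in\Gamma$, then $\Gamma$
has a non-zero invariant of degree $m$.
\item[(ii)] Suppose that a subgroup $P$ acts on $v$ by a character $\lambda$
with $\lambda^k=1$, and that each double coset $PgP$ contains an element $w$
with $w^2\in P$. Then the hypothesis of (i) holds for $m=2k$. It holds for
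$m=k$ if $k$ is even and we can always take $w^2=1$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), the invariant $x\mapsto\sum_g\langle x,gv\rangle^m$ is positive at $v$.
In (ii), the number $\langle gv,v\rangle^k$ depends only on $PgP$. For
$\gamma=\langle wv,v\rangle$ we have
$\bar\gamma=\langle wv,w^2v\rangle=\lambda(w^2)^{-1}\gamma$. Hence
$\gamma^2=\lambda(w^2)|\gamma|^2$, and both assertions follow.
\end{proof}

We refer to \cite{Ge77} for the construction of Weil representations from
Heisenberg groups.

\begin{lemma}
In case (d), the group $S$ has an invariant of degree $\mathrm{lcm}(2,q+1)$,
and this number is less than $p$.
\end{lemma}

\begin{proof}
The inequality holds because $(r,q)\ne(3,2)$. Write $r=2u+1$. Choose a basis
$e_0,e_1,\ldots,e_u,f_1,\ldots,f_u$ of the Hermitian space $\F_{q^2}^r$ with
$(e_0,e_0)=(e_i,f_i)=1$ and all other products zero. Let $P\subset S$ be the
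stabilizer of $X=\langle e_1,\ldots,e_u\rangle$.

Let $\Omega$ be the Weil representation of $\mathrm{GU}_r(q)$, of dimension
$q^r$. Then $V$ is an eigenspace in $\Omega$ of the center $\Z_{q+1}$. The
isotropic space $X$ lifts to a subgroup of the Heisenberg group, normalized by
$P$ and by $\Z_{q+1}$. Each character of $X$ occurs $q$ times in $\Omega$, and
$\Z_{q+1}$ permutes the non-trivial characters freely. Therefore
$$
\dim V=\frac{q^r-q}{q+1}+\dim(V\cap\Omega^X),
$$
so $V\cap\Omega^X$ is a line $\C v$. Since $P/[P,P]\cong\F_{q^2}^*$, the group
$P$ acts on $v$ by a character of the form $g\mapsto\lambda(\det g|_X)$.

The double cosets of $P$ are represented by $w_0,\ldots,w_u$. Here $w_i$ swaps
$e_l$ and $f_l$ for $1\le l\le i$, multiplies $e_0$ by $(-1)^i$, and fixes the
other basis vectors. Note that $w_i^2=1$. As $|S:P|>p$, the vectors $gv$ with
$g\in S/P$ cannot be pairwise orthogonal. So $\langle w_iv,v\rangle\ne0$ for
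some $i\ge1$. This forces the characters by which $P\cap w_iPw_i$ acts on $v$
and on $w_iv$ to be equal. Evaluate them on the element that multiplies
$e_1,f_1,e_0$ by $z,z^{-q},z^{q-1}$ and fixes the other basis vectors. We get
$\lambda(z)=\lambda(z^{-q})$, that is, $\lambda^{q+1}=1$. Now apply
Lemma~\ref{lem:positive}.
\end{proof}

\begin{lemma}\label{lem:symplectic}
Let $q$ be odd. The Weil representations of $\Sp_{2r}(q)$ of dimension
$(q^r+1)/2$ have an invariant of degree $4$. If $q=3$, those of dimension
$(3^r-1)/2$ have an invariant of degree $12$.
\end{lemma}

\begin{proof}
These representations are the even and odd parts of a space $\Omega$ on which
the Heisenberg operators $\rho(y)$, $y\in\F_q^{2r}$, act irreducibly, with
$g\rho(y)g^{-1}=\rho(gy)$. Let $X$ be a Lagrangian subspace, and let $\delta$
span the line fixed by $\rho(X)$. The vector $\delta$ is even, and the
stabilizer $P$ of $X$ acts on it by a quadratic character. The standard
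representatives $w$ of the double cosets of $P$ satisfy $w^2\in P$. By
Lemma~\ref{lem:positive}, the numbers $\gamma(g)=\langle g\delta,\delta\rangle$
satisfy $\gamma(g)^4\ge0$. This gives the first assertion.

Let $q=3$, take $y\notin X$, and put $v=\rho(y)\delta-\rho(-y)\delta$. This is
a non-zero odd vector. If $w\in X+gX$, then
$\langle\rho(w)g\delta,\delta\rangle$ is $\gamma(g)$ times a cube root of
unity. Otherwise it is zero, because $\rho(w)$ fails to commute with $\rho(x)$
for some $x\in X\cap gX$. Hence
$$
\langle gv,v\rangle=2\langle g\rho(y)\delta,v\rangle
=2\gamma(g)(\epsilon_1-\epsilon_2),
$$
where each $\epsilon_i$ is zero or a cube root of unity. The twelfth power of
this number is non-negative, so Lemma~\ref{lem:positive}(i) applies.
\end{proof}

This settles case (e), since $(3^r-1)/2\ge13$ there. We are left with
$S=\PSL_2(q)$ and $q=2p+1$. If $q$ is a power of the prime $\ell$, then
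$(\ell-1)/2$ divides $p$. So either $q=3^r$, or $q$ is prime. In the former
case $p\ge13$, and $V$ is the restriction of a Weil representation of
$\Sp_{2r}(3)$, so Lemma~\ref{lem:symplectic} applies again. In the latter case
$p\ge11$, and the next lemma completes the proof of
Theorem~\ref{thm:primitive}.

\begin{lemma}
If $q=2p+1$ is prime and $p\ge11$, then $S=\PSL_2(q)$ has an invariant of
degree $6$.
\end{lemma}

\begin{proof}
Let $\chi$ and $h$ be the characters of $V$ and $\Sym^6V$. We estimate the mean
of $h$ over $S$, which has order $2pq(p+1)$. The identity contributes a
positive amount. On a subgroup of order $p$ the representation $V$ is regular,
so $h$ vanishes on elements of order $p$.

There are $pq$ cyclic subgroups $C$ of order $p+1$, and they intersect
trivially. On $C$, the character $\chi$ is the regular character minus the
quadratic character $\epsilon$. So if $g\in C$ has order $e>1$, then $h(g)$ is
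the coefficient of $t^6$ in
$$
(1-\epsilon(g)t)(1-t^e)^{-(p+1)/e}.
$$
This is $(p+1)(p+3)(p+5)/48$ for $e=2$, it is $-(p+1)/5$ for $e=5$, and it is
non-negative otherwise. Thus these subgroups contribute at least
$(p+3)(p+5)/96-2/5$ to the mean.

The remaining elements have order $q$ and make up the proportion $2/q$ of $S$.
For them $|\chi(g)|=s$, where $2s^2=p+1$. Since $h(g)$ is a polynomial in
$\chi(g),\ldots,\chi(g^6)$ with positive coefficients, we get
$$
720\,|h(g)|\le s(s+1)\cdots(s+5)\le(s+5/2)^6\le(p+14)^3 .
$$
Altogether, the mean of $h$ is at least
$$
\frac{(p+3)(p+5)}{96}-\frac25-\frac{(p+14)^3}{360(2p+1)} .
$$
This is positive for $p=11$, and its ratio to $(p+3)(p+5)$ increases with $p$.
\end{proof}

\section{Monomial groups}\label{sec:monomial}

We now finish the proof of Theorem~\ref{thm:main}. The conditions are necessary
by Remark~\ref{rem:obstruction}. A transitive group of prime degree is
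primitive or monomial. By Theorems~\ref{thm:known} and~\ref{thm:primitive}, we
may therefore assume that $p\ge7$, that $G$ is monomial, transitive and has no
semi-invariants of degree less than $p$, and that $\C^p/G$ is not
weakly-exceptional. We have to show that $G$ belongs to the excluded family.

Let $I$, $c$, $d$ and $M$ be as in Section~\ref{sec:congruence}. If $c=1$, then
$I$ is generated by a semi-invariant of degree $d<p$. Hence
\begin{equation}\label{eq:M}
|M|\ge c\ge2 .
\end{equation}
From now on we use only the $G$-invariant ideal $I$ and the absence of
semi-invariants. So we may replace $G$ by any finite group with the same image
in $\PGL_p(\C)$.

Let $D\subset G$ be the subgroup of diagonal matrices. Then $T=G/D\subset\SS_p$
is transitive, so it contains a $p$-cycle $\sigma$. For $a\in\Z^p$ we write
$x^a$ for the corresponding Laurent monomial, and $|a|$ for its degree. For a
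set $B$ of coordinates, $a(B)$ is the sum of the entries of $a$ over $B$, and
$1_B$ is the indicator of $B$. Put $\mathbf 1=(1,\ldots,1)$.

\begin{lemma}\label{lem:normalize}
We may assume that $p\nmid|D|$ and that $x^{\mathbf 1}$ is $G$-invariant. In
this case $\sigma$ fixes no non-trivial character of $D$.
\end{lemma}

\begin{proof}
Take $m\in M$. The cycle $\sigma$ permutes the weight spaces of $D$ in $I_m$,
so it preserves one of them. Thus there is $a$ with $|a|=m$ such that
$x^{\sigma a-a}$ is $D$-invariant. Identify $\Z^p$ with the group ring
$\Z[\sigma]$, and let $J$ be the augmentation ideal. The character group of
$\bar D$ is a quotient of $J/aJ$. As $p\nmid m$, the element $a$ is a unit in
the local ring $\F_p[\sigma]$. So $J=aJ+pJ$, which gives $p\nmid|\bar D|$.

Let $G_1\subset\C^*\cdot G$ be the stabilizer of $x^{\mathbf 1}$. It is a
central extension of $\bar G$ by $\Z_p$. A Sylow $p$-subgroup of $\bar G$ has
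order $p$, and any lift of $\sigma$ to $G_1$ has order $p$. By Gasch\"utz's
theorem the extension splits, and we replace $G$ by a complement.

Now $D$ contains no non-trivial scalars. So $\sigma$ fixes no non-trivial
element of $D$, and hence no non-trivial character.
\end{proof}

It follows that $\dim I_m\equiv\dim I_m^D$ modulo $p$. The group $T$ acts on
$R^D$. Let $L$ be the lattice of those $a$ for which $x^a$ is $D$-invariant.
Call $a\in L$ \emph{small} if $a\ge0$ and $0<|a|<p$. Small vectors exist, since
$M\ne\varnothing$, and each of them has a zero entry.

\begin{lemma}
The group $T$ is not solvable.
\end{lemma}

\begin{proof}
Otherwise $\langle\sigma\rangle$ is normal in $T$. Let $\tilde\sigma\in G$ be a
lift of $\sigma$ of order $p$, and let $N$ be the normalizer of
$\langle\tilde\sigma\rangle$. Then $G=DN$ by the Frattini argument. Rescale the
coordinates so that $\tilde\sigma$ is a permutation matrix. The group $N$
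preserves the line fixed by $\tilde\sigma$, so it consists of scalar multiples
of permutation matrices. If $a$ is small, then $\sum_{t\in T}x^{ta}$ is a
semi-invariant of degree less than $p$, a contradiction.
\end{proof}

By Burnside's theorem and \cite{Gu83}, the socle $S$ of $T$ is a doubly
transitive simple group. It is one of the following: $\A_p$; $M_{11}$ or
$\PSL_2(11)$ with $p=11$; $M_{23}$ with $p=23$; or $\SL_r(q)=\PGL_r(q)$ acting
on $\P^{r-1}(\F_q)$, where $r$ is prime. By the Frattini argument, $T/S$ is a
quotient of $N_T(\langle\sigma\rangle)/\langle\sigma\rangle$, so it is cyclic.
As $G$ has no semi-invariants of degree less than $p$, we conclude that
\begin{equation}\label{eq:noinv}
(R_m^D)^S=0\quad\text{for }0<m<p .
\end{equation}

For $a\ge0$ in $L$, let $W_a$ be the span of the $S$-orbit of $x^a$. It is
induced from a character $\theta_a$ of the stabilizer of $a$. If $a$ is small,
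then $\theta_a\ne1$ by \eqref{eq:noinv}. Call $a$ \emph{negligible} if every
irreducible constituent of $W_a$ has dimension divisible by $p$. Then
\emph{every $m\in M$ is the degree of a small vector that is not negligible}.

To control $L$, we choose an $S$-orbit of subsets of the coordinates, which we
call \emph{blocks}. They are the single points for $\A_p$ and $M_{11}$, the
five-element blocks of the biplane for $\PSL_2(11)$, the heptads for $M_{23}$,
and the hyperplanes for $\SL_r(q)$. In every case their indicators span $\Q^p$.

\begin{lemma}\label{lem:blocks}
Let $\ell\ne p$ be a prime, and put $\Lambda=\Z_\ell^p/\Z_\ell\mathbf 1$. An
$S$-submodule $\Lambda'\subset\Lambda$ that is not contained in $\ell\Lambda$
contains the indicators of all blocks.
\end{lemma}

\begin{proof}
If $\bar\Lambda=\Lambda/\ell\Lambda$ is irreducible, then $\Lambda'=\Lambda$ by
Nakayama's lemma. By \cite{Mo80}, this leaves $\SL_r(q)$ with $\ell\mid q$,
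$\PSL_2(11)$ with $\ell=3$, and $M_{23}$ with $\ell=2$. Let
$\Lambda_0\subset\Lambda$ be spanned by the blocks, and let $\bar\Lambda_0$ be
its image in $\bar\Lambda$. We claim that
\begin{itemize}
\item[(i)] every non-zero submodule of $\bar\Lambda$ contains $\bar\Lambda_0$;
\item[(ii)] $\Lambda_0$ has a unique maximal submodule.
\end{itemize}
These claims imply the lemma. Indeed, $\Lambda$ is the quotient of
$\Z_\ell[\sigma]$ by the cyclotomic polynomial, which is a product of discrete
valuation rings. So its $\sigma$-submodules form a distributive lattice. By
(i), the image of $\Lambda'\cap\Lambda_0$ in $\bar\Lambda$ is then
$\bar\Lambda_0$. The maximal submodule in (ii) is $\Lambda_0\cap\ell\Lambda$,
and hence $\Lambda'\cap\Lambda_0=\Lambda_0$.

Note that $\bar\Lambda$ is a self-dual direct summand of $\F_\ell^p$. Let
$S=\SL_r(q)$. Here (i) is known (cf. \cite{BS00}), and can be seen as follows.
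A non-zero submodule contains a non-zero vector fixed by the unitriangular
group. This vector is $f=\sum_{i=1}^{r-1}c_i1_{E_i}$, where the $E_i$ form the
standard flag. Take the least $i$ with $c_i\ne0$. Choose $g\in S$ that
preserves $E_i$ and permutes the $u$ points of $\P(\F_q^r/E_i)$ cyclically. The
number of points of any projective space over $\F_q$ is $1$ modulo $\ell$, so
$f+gf+\dots+g^{u-1}f=c_i1_{E_i}$ in $\bar\Lambda$. Summing over all
$i$-dimensional subspaces of a hyperplane $H$, we get $c_i1_H$. This proves
(i). Next, $\Lambda_0$ is isomorphic to the analogue of $\Lambda$ for the dual
projective space. Its reduction modulo $\ell$ is self-dual and has a simple
socle by (i), which gives (ii).

In the other two cases, the blocks span the perfect Golay code
$C\subset\F_\ell^p$, which contains $\mathbf 1$. The modules $\bar\Lambda_0$
and $\F_\ell^p/C$ are irreducible already for $\sigma$. If (i) failed, then
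$\bar\Lambda_0$ would be a quotient of $\bar\Lambda$. It would then have a
non-zero vector fixed by the stabilizer of a point. Such a vector is a multiple
of that point, but $C$ has no words of weight one. As for (ii), any simple
quotient of $\Lambda_0$ has a non-zero vector fixed by the stabilizer of a
block. The module $\F_\ell^p/C$ has no such vector: each coset of $C$ has a
unique representative of weight at most $2$ (respectively $3$), whereas the
orbits of the stabilizer have lengths $5,6$ (respectively $7,16$). The only
other composition factor of $\Lambda_0/\ell\Lambda_0$ is $\bar\Lambda_0$, with
multiplicity one. This proves (ii).
\end{proof}

Let $j$ be the exponent of $D$.

\begin{corollary}\label{cor:blocks}
For $a\in L$, the numbers $a(B)$, where $B$ runs over the blocks, are congruent
modulo $j$. Moreover, $j<p$.
\end{corollary}

\begin{proof}
Let $\ell^s>1$ be the exact power of a prime $\ell$ dividing $j$. Apply
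Lemma~\ref{lem:blocks} to the module of those $f\in\Lambda$ for which the
diagonal matrix $\exp(2\pi if/\ell^s)$ lies in $\C^*\cdot D$. We find that
$\exp(2\pi i1_B/\ell^s)\in zD$ for a scalar $z$. By conjugation, the same $z$
works for all $B$. Evaluating $x^a$, we see that $a(B)$ modulo $\ell^s$ does
not depend on $B$.

A small vector $a$ is not constant, so the numbers $a(B)\in[0,|a|]$ are not all
equal. Hence $j\le|a|<p$.
\end{proof}

The monomials $x_i^j$ span a subspace $U\subset R_j^D$. It is induced from a
character $\psi$ of the stabilizer in $S$ of a point, and $\psi\ne1$ by
\eqref{eq:noinv}. If $\psi^2=1$, then $U$ yields an invariant of degree $2j$,
so that $2j\ge p$.

\begin{lemma}
One has $S=\SL_r(q)$ with $r\ge3$. If $q=2$, then $r=3$.
\end{lemma}

\begin{proof}
The stabilizer of a point is perfect in $\A_p$, $\PSL_2(11)$ and $M_{23}$, and
in $\SL_r(2)$ for $r\ge5$. These groups are excluded because $\psi\ne1$.

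Suppose that $S$ is $M_{11}$ or $\SL_2(q)$. The blocks are points, so every
small vector is divisible by $j$. Then $2j<p$ by \eqref{eq:M}. For $M_{11}$
this is impossible, since $\psi^2=1$. For $\SL_2(q)$, where $q=p-1$ is even,
$U$ is irreducible of odd dimension and has a real character. So there is an
invariant quadratic form in the $x_i^j$, contrary to \eqref{eq:noinv}.
\end{proof}

We now identify the coordinates with the points of $\P^{r-1}(\F_q)$. Let $a$ be
small. For a hyperplane $H$ put $w(H)=(|a|-a(H))/j$. If $P$ is a point with
$a(P)=0$, then
\begin{equation}\label{eq:count}
j\sum_{H\ni P}w(H)=q^{r-2}|a|,\qquad j\sum_Hw(H)=q^{r-1}|a| .
\end{equation}
These sums have $(p-1)/q$ and $p$ terms. By Corollary~\ref{cor:blocks}, all
$jw(H)$ have the same residue $\gamma$ modulo $j$. So
$(p-1)\gamma\equiv p\gamma$, that is, $\gamma\equiv0$. Thus the $w(H)$ are
non-negative integers. Let $\nu=\nu(a)$ be the largest of them. Then
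$1\le\nu\le|a|/j$.

\begin{lemma}\label{lem:subspace}
A small vector that is proportional to the indicator of a linear subspace is
negligible. Every small vector with $\nu=1$ is of this kind.
\end{lemma}

\begin{proof}
Let $a$ be proportional to $1_E$. Its stabilizer is a maximal parabolic
subgroup, and $\dim W_a$ is divisible by $p$. So it suffices to see that $W_a$
is irreducible. If $q>2$, then $\theta_a$ is a non-trivial character of
$\det|_E$, and such a character induces irreducibly \cite{Gr55}. If
$S=\SL_3(2)$, then $\theta_a$ is the sign character of $\SS_4$, which induces
the irreducible character of degree $7$.

Suppose that $\nu=1$, and let $E$ be the span of the support of $a$. Then
$a(E\setminus H')=j$ for every hyperplane $H'$ of $E$. The incidence matrix of
points and hyperplanes of $E$ is invertible, so $a$ is constant on $E$.
\end{proof}

If $q\le3$, then $\psi^2=1$, and so $2j\ge p$. Then $\nu=1$ for all small
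vectors, and $M=\varnothing$, a contradiction. Also $q\ne4$, because
$(4^r-1)/3$ is composite for odd $r\ge3$. Hence $q\ge5$, and
Theorem~\ref{thm:main} follows from

\begin{lemma}
One has $r\ne3$.
\end{lemma}

\begin{proof}
Suppose that $r=3$. The irreducible representations of $S$ of degree prime to
$p$ are the unipotent ones, of degrees $1$, $p-1$ and $q^3$, and the cuspidal
ones, of degree $(q-1)^2(q+1)$. All other degrees are divisible by $p$ (see
\cite{Gr55}). For a point $Q$ and any $a\in\Z^p$ we have
\begin{equation}\label{eq:plane}
qa(Q)+|a|=\sum_{H\ni Q}a(H).
\end{equation}
Let $k$ be the greatest common divisor of all differences $a(Q)-a(Q')$ with
$a\in L$. Then $k\mid j$, and all small vectors are divisible by $k$. By
\eqref{eq:plane} and Corollary~\ref{cor:blocks}, the number $e=qk/j$ is an
integer. The lattice $L$ contains $\mathbf 1$ and has index prime to $p$. So
Lemma~\ref{lem:blocks}, applied to $k^{-1}(L/\Z\mathbf 1)$ at every
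$\ell\ne p$, shows that $k1_H\in L$ for every line $H$.

\smallskip
\emph{Step 1: we have $4j\ge p$ and $(2q+1)k\ge p$.} If $l$ is a multiple of
$j$, we can label the multiples of the monomials $x_Q^l$ in an $S$-orbit as
$y_v$, with $v\in\F_q^3\setminus0$, in such a way that $gy_v=y_{gv}$ and
$y_{zv}=\psi_l(z)y_v$. Here $\psi_l$ is a character of $\F_q^*$.

Take $l=j$, and take vectors $v_1,\ldots,v_4$ in general position with zero
sum. The stabilizer in $S$ of the four corresponding points permutes these
vectors up to a common sign. So it fixes $y_{v_1}y_{v_2}y_{v_3}y_{v_4}$, and
$4j\ge p$ by \eqref{eq:noinv}.

Next, let $v_1,v_2,v_3$ be a basis, let $P=\langle v_1\rangle$ and
$H=\langle v_2,v_3\rangle$, and put $b=qk1_P+k1_H\in L$. The stabilizer of $b$
is $\GL_2(q)$. So $\theta_b^q=\theta_b$, and this character is determined by
its values on the matrices $\mathrm{diag}(z^{-1},z,1)$. For $l=qk$, the
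monomial $x^{qb}$ is proportional to
$$
y_{v_1}^q\,y_{v_2}\prod_{u\in\F_q}y_{uv_2+v_3}.
$$
The above matrix multiplies it by $\psi_l(z)^{1-q}=1$. Thus $\theta_b=1$, and
hence $|b|=(2q+1)k\ge p$.

\smallskip
\emph{Step 2: we have $|M|\le2$.} Let $a$ be small and not negligible. Then
$\nu\in\{2,3\}$, by Step~1 and Lemma~\ref{lem:subspace}. By \eqref{eq:count},
$$
|a|=j\Big(\nu+\frac iq\Big)
$$
for an integer $i$ with $0\le i\le\nu$. Since $k$ divides $|a|-\nu j$, the
number $e$ divides $i$. If $e=1$, then Step~1 gives $|a|\le2qk=2j$, so that
$(\nu,i)=(2,0)$. If $e>1$, then $(\nu,i)$ is one of $(2,0)$, $(e,e)$, $(3,0)$
and $(3,2)$. It is enough to exclude $(2,0)$ and $(e,e)$.

If $\nu=i=e$, then $|a|=k(q+1)$, and $a(H)\ge|a|-\nu j=k$ for every line $H$.
So the support of $a$ has at most $q+1$ points and meets every line. It is
therefore a line \cite{BB66}, and $a=k1_H$. This contradicts
Lemma~\ref{lem:subspace}.

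If $(\nu,i)=(2,0)$, then $|a|=2j$ and all $a(H)$ are multiples of $j$. For $Q$
in the support of $a$, formula \eqref{eq:plane} gives
$a(Q)\ge j(q-1)/q>2j/3$. So the support has at most two points. As $\nu=2$, it
has exactly two, and $x^a=x_P^jx_Q^j$. Since $2j<p$, we have $\psi^2\ne1$. Let
$H$ be the line through $P$ and $Q$, and let $W$ be the span of the monomials
$x_{P'}^jx_{Q'}^j$ with $P',Q'\in H$. The unipotent radical of the stabilizer
of $H$ acts trivially on $W$, and the center of its Levi subgroup $\GL_2(q)$
acts by the non-trivial character $\psi^2$. Hence the representation induced
from $W$ has no cuspidal and no unipotent constituents. It maps onto $W_a$, so
$a$ is negligible, a contradiction.

\smallskip
\emph{Step 3.} By \eqref{eq:M} and Step~2, we have $c=|M|=2$.
Lemma~\ref{lem:CM} gives $\dim I_d\le d+1\le p-1$. So $D$ acts trivially on
$I_d$, by Lemma~\ref{lem:normalize}. The representation of $S$ in $I_d$ has no
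invariants, so its dimension is at least $p-1$. Thus $d=p-2$ and
$M=\{p-2,p-1\}$. The elements of $M$ are multiples of $k$, so $k=1$. Now Step~1
gives $2q+1\ge q^2+q+1$, which is absurd.
\end{proof}

\begin{remark}
This argument does not extend as it stands to $q,r\ge5$. There the available
bound on $\nu$ grows with $q$ and $r$, and we have no description of the small
vectors.
\end{remark}

\section{Dimension six}\label{sec:six}

It remains to prove Theorem~\ref{thm:six}. Conditions (1)--(4) are necessary by
Remark~\ref{rem:obstruction}, where we take $c=d=2$ for (3) and (4). So assume
that (1), (2) and (3) hold, and that $\bar G$ preserves a threefold $X$ as in
(5), with ideal $I$. We will reach a contradiction.

As in Lemma~\ref{lem:CM}, the ring $R/I$ is Cohen--Macaulay. Since $I_2=0$ and
$\dim I_3=4$, its Artinian reduction is $\C[u,v]/(u,v)^3$. So we have an
equivariant Hilbert--Burch resolution
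$$
0\longrightarrow A\otimes R(-4)\longrightarrow B\otimes R(-3)
\longrightarrow I\longrightarrow0,
$$
where $A$ and $B=I_3$ are representations of $G$ of dimensions $3$ and $4$. It
defines an equivariant linear map $\mu\colon V\to\Hom(A,B)$, which is injective
by (1). The threefold $X$ is the locus where $\mu(v)$ has a kernel. We use two
observations.
\begin{itemize}
\item[(A)] For $0\ne a\in A$, the map $v\mapsto\mu(v)a$ has rank at least $3$.
Otherwise $X$ would contain a linear $\P^3$.
\item[(B)] The restriction of $V$ to a normal subgroup of $G$ is not a multiple
of an irreducible representation of dimension $2$ or $3$. Otherwise, by
Clifford's theorem, $G$ would preserve a decomposition $V=\C^2\otimes\C^3$,
contrary to (3). In particular, $\bar G$ has no normal subgroup $\Z_2^2$ or
$\Z_3^2$ with non-abelian preimage in $G$.
\end{itemize}

\begin{lemma}
The representations $A$ and $B$ are irreducible.
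\end{lemma}

\begin{proof}
If $A$ is reducible, it has an invariant line $\C a$. The kernel of
$v\mapsto\mu(v)a$ is non-zero and invariant, so it is all of $V$. This
contradicts (A). By (2), the space $B$ has no invariant line. If $B$ is a sum
of two invariant planes, then $V\cong\Hom(A,B_1)$ for one of them, contrary to
(3).
\end{proof}

Let $K\subset G$ be the normal subgroup of elements that act on $A$ by scalars.
The restriction of $\Hom(A,B)$ to $K$ is three copies of a twist of $B$. By
Clifford's theorem, $V$ and this twist of $B$ have the same irreducible
$K$-constituents, and these form one $G$-orbit. The number of constituents
times their dimension divides both $6$ and $4$. By (B), they are
one-dimensional. So $K$ has either one or two weights on $V$, and as many on
$B$.

\begin{lemma}
The group $K$ has two weights on $V$.
\end{lemma}

\begin{proof}
Otherwise $K$ acts by scalars on $V$, $A$ and $B$, and $\bar G=G/K$ is an
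irreducible subgroup of $\PGL(A)$. By \cite{Bl17}, it is monomial, or it has an
irreducible normal subgroup $\Z_3^2$, or it is one of $\A_5$, $\A_6$ and
$\PSL_2(7)$.

On an abelian subgroup of $\bar G$, the commutators of lifts define pairings
$c_V$, $c_A$ and $c_B$ with values in $\C^*$. They satisfy $c_V=c_A^{-1}c_B$.
Taking determinants, we also get $c_B^4=c_V^6=1$. On an irreducible normal
subgroup $\Z_3^2$ we would have $c_B=1$ and $c_A\ne1$, contrary to (B).

Suppose that $\bar G$ is monomial on $A$, with diagonal subgroup $\Delta$, so
that $\bar G/\Delta\subset\SS_3$. On $\Delta$ we have $c_A=1$, so $c_V=c_B$
takes values $\pm1$. This pairing is non-trivial: otherwise the preimage of
$\Delta$ would be abelian, and $\dim B$ would divide $6$ by It\^o's theorem.
The Sylow $2$-subgroup of $\Delta$ is invariant under a $3$-cycle, so it is
isomorphic to $\Z_{2^i}^2$. By (B), we have $i\ge2$. Hence its subgroup
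$E\cong\Z_2^2$ lies in the radical of the pairing, and the preimage $\tilde E$
of $E$ is abelian. The four characters of $\tilde E$ that extend the weight of
$K$ on $B$ form two $G$-orbits, of lengths $1$ and $3$. Since $B$ is
irreducible of dimension $4$, the group $\tilde E$ acts on $B$ by scalars. It
has three distinct weights on $A$. So it has three weight spaces in $V$, each
of dimension $2$, and two of them annihilate a given weight vector of $A$. This
contradicts (A).

If $\bar G=\A_5$, then $V$ is projectively the space of binary quintics, which
has an invariant of degree $4$. This contradicts (2). If $\bar G=\A_6$, then
the constituents of $\mathrm{End}(A)$ have dimensions $1,8$, and those of
$\mathrm{End}(B)$ have dimensions $1,5,10$ (see \cite{Atlas}). So $\Hom(A,B)$
is irreducible and cannot contain $V$.

Finally, let $\bar G=\PSL_2(7)$. Either $V$ comes from the real six-dimensional
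representation of $\PSL_2(7)$ and has a quadratic semi-invariant, or it comes
from a faithful representation of $\SL_2(7)$. In the latter case the character
of $\Sym^4V$ takes the values $126,6,0,-2,0$ on the elements of $\PSL_2(7)$ of
orders $1,2,3,4,7$. Its mean is $(126+21\cdot6-42\cdot2)/168=1$. Both cases
contradict (2).
\end{proof}

Thus $V=V'\oplus V''$ and $B=B'\oplus B''$ are sums of weight spaces of $K$,
with $\mu(V')\subset\Hom(A,B')$ and $\mu(V'')\subset\Hom(A,B'')$. Let $G^+$ be
the subgroup of index $2$ that preserves the summands. It acts irreducibly on
each summand. It also acts irreducibly on $A$, because $\dim A$ is odd.

\begin{lemma}\label{lem:triangle}
There is a basis $a_1,a_2,a_3$ of $A$ such that each map $V'\to B'$,
$v\mapsto\mu(v)a_i$, has rank one. The group $G^+$ permutes the lines $\C a_i$
as the full group $\SS_3$, and acts on $\P(B')$ through this $\SS_3$.
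\end{lemma}

\begin{proof}
The map $\mu$ gives a pencil of bilinear forms on $V'\times A$, parametrized by
the dual of $B'$. Suppose that all its members are degenerate. The kernel in
$V'$ of one member and the kernel in $A$ of another are orthogonal with respect
to both, hence to the whole pencil. The kernels in $A$ of the members of
maximal rank span an invariant subspace, so they span $A$. By continuity, this
remains true if one member is omitted. Then $\mu$ vanishes on the kernel in
$V'$ of that member, which is impossible.

So the determinant of the pencil is a non-zero semi-invariant binary cubic.
Since $B'$ is irreducible, this cubic has three distinct roots, and $G^+$
permutes them as $\SS_3$. The pencil can therefore be diagonalized, and we take
for the $a_i$ the kernels of its degenerate members.
\end{proof}

The same applies to $V''$. We get two triangles in $\P(A)$ that are invariant
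under $\Gamma=G^+/K\subset\PGL(A)$. By (A), they have no common vertex. Let
$\Delta'$ and $\Delta''$ be the kernels of the two resulting epimorphisms
$\Gamma\to\SS_3$. They are abelian. They are non-trivial, because $\SS_3$ has
no irreducible projective representation of dimension $3$.

A non-trivial normal subgroup of $\Gamma$ inside $\Delta'$ has three distinct
weights on $A$. So its fixed points are exactly the vertices of the first
triangle. The same holds for $\Delta''$ and the second triangle, whence
$\Delta'\cap\Delta''=1$. Each of these groups is thus isomorphic to a
non-trivial abelian normal subgroup of $\SS_3$. Therefore
$E=\Delta'\times\Delta''\cong\Z_3^2$ has index $2$ in $\Gamma$, and the other
elements of $\Gamma$ act on $E$ by inversion. The group $E$ is irreducible on
$A$, again because $\dim A$ is odd.

Let $N\subset G^+$ be the preimage of $E$. It is normal in $G$. By
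Lemma~\ref{lem:triangle}, it acts on $\P(B')$ and $\P(B'')$ through cyclic
groups, so its commutators act trivially on $B$. On $A$ they act by scalars,
not all trivial. Hence the same is true on $V\subset\Hom(A,B)$. In particular,
the image $\bar N\subset\bar G$ is abelian.

The group $K$ is central in $G^+$, since it acts by scalars on $V'$ and $V''$.
Take $\iota\in G^+\setminus N$, and consider the homomorphism
$$
\bar N\longrightarrow\bar N,\qquad x\longmapsto x\,\iota x^{-1}\iota^{-1}.
$$
It does not depend on $\iota$. It is trivial on $\bar K$, and it induces the
automorphism $x\mapsto x^2$ of $\bar N/\bar K=E$. So its image is a normal
subgroup of $\bar G$ that maps isomorphically onto $E$. The preimage of this
subgroup in $G$ is not abelian, since it is irreducible on $A$. This
contradicts (B) and proves Theorem~\ref{thm:six}.

\end{document}
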